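\documentclass[10pt,journal,compsoc,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\poa}{\mathrm{PoA}}
\newcommand{\pseq}{\mathrm{PoA}_{\mathrm{seq}}}
\newcommand{\psim}{\mathrm{PoA}_{\mathrm{sim}}}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{The Exact Efficiency Loss of Supply Function Competition in Electric Power Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a market in which producers with limited capacities bid scalar-parameterized supply functions over a transmission network and are paid locational marginal prices. Lin and Bitar bounded its price of anarchy in terms of market shares and residual supply indices. They assumed that producers take the operator's nodal dispatch as given and that no producer is pivotal at its own node. We prove a bound for the sequential game, in which producers anticipate the dispatch. It holds on every network and uses a residual supply index that counts competition from other nodes. It is never larger than the earlier bound, and it can be finite with one producer per node. The bound equals the worst-case price of anarchy over convex costs for every market structure covered by the earlier theorem, and for every radial network to which it applies. For polynomial costs with nonnegative coefficients, we also reduce the earlier bound on the excess cost by a factor of at least $e$, in both games, and determine the best possible bound. Finally, we show that adding one line to a radial network can raise the worst-case price of anarchy from nearly one to an arbitrarily large value.
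\end{abstract}

\section{Introduction}

In a wholesale electricity market, producers submit supply functions, and an independent system operator (ISO) then computes a dispatch and nodal prices. A producer that raises its offer loses sales to rivals at its own node and, as far as the network permits, to rivals elsewhere. In this paper we determine how much inefficiency this competition leaves in the worst case, as a function of the network, the demand, and the production capacities.

\emph{Related Work:} Supply function equilibria were introduced by Klemperer and Meyer \cite{KM}. For a scalar-parameterized family and $N$ producers at one node, Johari and Tsitsiklis \cite{JT} bounded the price of anarchy by $1+1/(N-2)$. Xu, Li, and Low \cite{XLL} incorporated production capacities. Lin and Bitar \cite[Thm.~1]{LB} treated networks with locational marginal pricing and obtained
\begin{equation}\label{eq:LB}
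\poa\le 1+\gamma,\qquad \gamma:=\max_j\frac{\mathrm{MS}_j}{\mathrm{RSI}_j-1},
\end{equation}
where $\mathrm{MS}_j$ and $\mathrm{RSI}_j$ are the market share and the residual supply index of producer $j$ at its own node. In their model the ISO and the producers move simultaneously, and they leave the analysis of the sequential game open. Their conference paper \cite{LBc} reports a tight bound for the simultaneous game and compares the two games on a two-node network.

Later work has changed the mechanism. Ndrio, Alshehri, and Bose \cite{NAB} add strategic consumers at a single node. Xiao, Bandi, and Wei \cite{XBW} give topology-dependent bounds for a uniform-price market in which line limits restrict the admissible bids. Neither result covers producers who anticipate locational prices. The sensitivity of such prices to a producer's output was computed by Xu and Baldick \cite{XB}, and transmission-constrained indices of market power appear in \cite{LBH,Bose}. For other bid formats, it is known that anticipating congestion can destroy pure equilibria \cite{BBS,TJ}. We know of no earlier bound on the price of anarchy of the sequential version of the game in \cite{LB} on general networks.

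\emph{Our Contribution:} We define a network index $\Gamma\le\gamma$ and prove that the price of anarchy of the sequential game is at most $1+\Gamma$, under a weaker hypothesis than that of \cite{LB} (Theorem~\ref{thm:main}). Under the hypothesis of \cite{LB}, or on a radial network, the bound is exact for each fixed network, demand profile, and vector of capacities: only the costs need to be chosen adversarially. The same construction shows that \eqref{eq:LB} is exact in this sense for the simultaneous game. Any improvement for that game must therefore use information about costs. For polynomial costs with nonnegative coefficients, Theorem~\ref{thm:poly} replaces $1+\gamma$ by the optimal bound
\[
\max\big\{1+\gamma/4,\ (1+\gamma)e^{-\gamma/(1+\gamma)}\big\}\le 1+\gamma/e .
\]
Our results concern pure equilibria. We do not prove that the sequential game has one for every cost profile, and we show that no structural bound is possible for its mixed equilibria.

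\emph{Organization:} Section~\ref{sec:model} defines the two games. Section~\ref{sec:NE} presents the index and the bounds. Section~\ref{sec:loop} examines the effect of closing a loop, and Section~\ref{sec:conc} lists open questions. The longer proofs and two examples are in the appendices.

\emph{Notation:} Vector inequalities are componentwise. We write $\one$ for the all-ones vector, $e_j$ for a coordinate vector, $z^+$ for $\max\{z,0\}$, and $\partial^-C$, $\partial^+C$ for one-sided derivatives. If $v$ is indexed by nodes, then $v_{(k)}$ is its entry at the node of producer $k$.

\section{Model and Formulation}\label{sec:model}

\subsection{Network, Demand, and Costs}

We use the model of \cite{LB}. A connected DC network with positive line capacities serves nonnegative inelastic demands with total $D>0$. The buses that host producers are called \emph{nodes} and are numbered $1,\dots,n$. Other buses may carry load. Let $\Q\subset\{q\in\R^n\mid\one^\top q=D\}$ be the polytope of nodal supply profiles that meet the demand within the line limits. The network is \emph{radial} if it is a tree.

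Node $i$ hosts the set of producers $\N_i$. Producer $j$ has capacity $X_j>0$, and $K_i:=\sum_{j\in\N_i}X_j$. A production profile $x$ induces the nodal supply $q=Ax$, where $q_i=\sum_{j\in\N_i}x_j$. We call $x$ \emph{feasible} if $0\le x\le X$ and $Ax\in\Q$. Put $\Q_+:=\{q\in\Q\mid 0\le q\le K\}$. Throughout, we suppose that some $q\in\Q_+$ satisfies $q<K$. The network, the demands, and the locations and capacities of the producers form the \emph{market structure}.

\begin{assumption}[Convex Costs]\label{as:cost}
Each cost function $C_j:\R\to\R$ is convex, vanishes on $(-\infty,0]$, and is positive on $(0,\infty)$.
\end{assumption}

A feasible profile of least total cost is \emph{efficient}.

\subsection{Bidding and Market Clearing}

Producer $j$ bids $\theta_j\ge0$, which stands for the supply function $p\mapsto X_j-\theta_j/p$. Write $\Theta_i:=\sum_{j\in\N_i}\theta_j$. The ISO minimizes the reported cost. Equivalently, it solves
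\begin{equation}\label{eq:ISO}
\text{maximize}\ \sum_{j:\,\theta_j>0}\theta_j\log(X_j-x_j)\qquad\text{subject to}\quad Ax\in\Q,\ \ x\le X .
\end{equation}
The nodal prices that support $q\in\Q$ form the cone
\[
\Pi(q):=\{p\in\R^n_+\mid p^\top(q'-q)\ge0\ \text{ for all }q'\in\Q\},
\]
which always contains $\one$.

\begin{definition}[Clearing Outcome]
A pair $(x,p)$ is a \emph{clearing outcome} for $\theta$ if $x\le X$, $q=Ax\in\Q$, $p\in\Pi(q)$, and $p_{(j)}(X_j-x_j)=\theta_j$ for all $j$.
\end{definition}

These are the Karush--Kuhn--Tucker conditions of \eqref{eq:ISO}, and $p$ is the vector of locational marginal prices. The feasible set of \eqref{eq:ISO} is a polytope containing a point $x<X$, so clearing outcomes exist. By strict concavity, the output and the price of each producer with a positive bid are unique. They vary continuously with $\theta$ as long as the set of positive bids is unchanged. The profit of producer $j$ is $p_{(j)}x_j-C_j(x_j)$.

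\subsection{The Sequential and Simultaneous Games}

In the \emph{sequential game}, the producers bid and the ISO then selects a clearing outcome. Our results hold for every selection rule.

In the \emph{simultaneous game} of \cite{LB}, the ISO chooses $q\in\Q$ with $q\le K$ while the producers bid, again aiming to minimize the reported cost. Node $i$ clears at the price $p_i=\Theta_i/(K_i-q_i)$. If $\Theta_i=0$, the price is zero and $q_i$ is divided in proportion to capacity. Consider an equilibrium of this game with $0\le q<K$. The gradient of the reported cost in $q$ is $p$, so the ISO's optimality condition is $p\in\Pi(q)$. The producers face the sequential game with $\Q$ replaced by the single point $\{q\}$.

\begin{definition}[Price of Anarchy]\label{def:poa}
The \emph{price of anarchy} of either game, denoted $\pseq$ or $\psim$, is the supremum of $\sum_jC_j(x_j)/\sum_jC_j(x_j^*)$ over its pure Nash equilibria with $x\ge0$, where $x^*$ is efficient. We set it to one if there are no such equilibria.
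\end{definition}

\begin{remark}[Negative Supply]
From now on, ``equilibrium'' means a pure Nash equilibrium with $x\ge0$ unless we say otherwise. Proposition~1 of \cite{LB} asserts that nonnegativity is automatic, and the proof of \eqref{eq:LB} uses it. Appendix~\ref{app:neg} shows that it can fail in a network with a loop, and that \eqref{eq:LB} can then fail as well. We therefore include it in the definition.
\end{remark}

\section{Nash Equilibrium}\label{sec:NE}

We first define the index and relate it to equilibrium prices. We then bound the efficiency loss and the price markups.

\subsection{A Network Residual Supply Index}

Let $q_i^{\max}:=\max\{q_i\mid q\in\Q,\ q\ge0\}$. For $j\in\N_i$, the indices of \cite{LB} are $\mathrm{MS}_j=\min\{X_j,q_i^{\max}\}/q_i^{\max}$ and $\mathrm{RSI}_j=(K_i-X_j)/q_i^{\max}$. Thus
\[
\gamma=\max_{i,\ j\in\N_i}\ \frac{\min\{X_j,q_i^{\max}\}}{K_i-X_j-q_i^{\max}},
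\]
and the hypothesis of \eqref{eq:LB} is the following.

\begin{assumption}[No Locally Pivotal Supplier]\label{as:local}
$K_i-X_j>q_i^{\max}$ for every $i$ and $j\in\N_i$.
\end{assumption}

This assumption ignores all capacity at other nodes. The next definition says how much of that capacity should be counted.

\begin{definition}[Network Residual Supply]
Let $q\in\Q$ with $q\le K$, and let $s:=K-q$ be the vector of spare capacities. The \emph{outside supply} at node $i$ is
\begin{equation}\label{eq:rho}
\rho_i(q):=\inf\Big\{\sum_{l\ne i}\frac{s_la_l^2}{\pi_l}\ \Big|\ \pi\in\Pi(q),\ \pi>0,\ a\in\spn\Pi(q),\ \pi_i=a_i=1\Big\}.
\end{equation}
The \emph{margin} of producer $j\in\N_i$ is $r_j(q):=K_i-X_j+\rho_i(q)-q_i$.
\end{definition}

Problem \eqref{eq:rho} is convex and does not involve costs. The vector $\pi$ represents prices relative to node $i$, and $a$ represents a change of prices that is consistent with the congestion at $q$. For fixed $\pi$, the minimum over $a$ is a variational form of the other nodes' contribution to the residual demand derivative of \cite{XB}. The infimum over $\pi$ selects the least competitive prices.

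\begin{assumption}[Positive Margins]\label{as:net}
$\underline r_j:=\inf_{q\in\Q_+}r_j(q)>0$ for every producer $j$.
\end{assumption}

Under Assumption~\ref{as:net}, define
\begin{equation}\label{eq:Gamma}
\Gamma:=\max_{i,\ j\in\N_i}\ \sup_{q\in\Q_+}\ \frac{\min\{X_j,q_i\}}{r_j(q)} .
\end{equation}
For $q_i>0$ the ratio again has the form $\mathrm{MS}/(\mathrm{RSI}-1)$, with market share $\min\{X_j,q_i\}/q_i$ and \emph{network residual supply index} $(K_i-X_j+\rho_i(q))/q_i$. Since $\rho_i\ge0$, Assumption~\ref{as:local} implies Assumption~\ref{as:net} and $\Gamma\le\gamma$.

On a radial network the margin has a closed form. The \emph{zones} at $q$ are the connected components that remain when all lines at their limits are deleted.

\begin{lemma}\label{lem:zone}
Let the network be radial, and let $Z$ be the set of nodes in the zone of producer $j$ at $q$. Then $r_j(q)=\sum_{l\in Z}(K_l-q_l)-X_j$.
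\end{lemma}

\begin{proof}
Let $j\in\N_i$. A small amount of supply can be moved in either direction between two nodes of $Z$. Hence every vector in $\spn\Pi(q)$ is constant on $Z$, and $\rho_i(q)\ge\sum_{l\in Z\setminus\{i\}}s_l$.

A line at its limit splits the tree in two. The importing side has the least total supply allowed by $\Q$, so its indicator vector lies in $\Pi(q)$. As $\one\in\Pi(q)$, the indicators of both sides lie in $\spn\Pi(q)$. The indicator $a$ of $Z$ is $\one$ minus the indicators of the subtrees attached to the zone, so $a\in\spn\Pi(q)$. This $a$ and $\pi=\one$ give equality.
\end{proof}

\subsection{Characterizing Equilibrium Prices}

In the sequential game, profits need not be concave or differentiable in the bids, and we do not have the convex program that describes equilibria in \cite{JT,XLL,LB}. The following necessary conditions take its place.

\begin{proposition}\label{prop:price}
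Let Assumptions~\ref{as:cost} and~\ref{as:net} hold. At an equilibrium of the sequential game, every $j\in\N_i$ satisfies
\begin{align}
p_i&\ge\partial^-C_j(x_j),\label{eq:low}\\
p_i&\le\Big(1+\frac{x_j}{r_j(q)}\Big)\partial^+C_j(x_j)\qquad\text{if }x_j<X_j.\label{eq:up}
\end{align}
Under Assumption~\ref{as:local}, the same holds in the simultaneous game with $K_i-X_j-q_i$ in place of $r_j(q)$.
\end{proposition}

The simultaneous case is contained in \cite[Prop.~1]{LB}. The proof, in Appendix~\ref{app:price}, needs no nondegeneracy condition on the binding constraints.

\subsection{Determining the Efficiency Loss}

\begin{theorem}[Price of Anarchy]\label{thm:main}
Fix a market structure that satisfies Assumption~\ref{as:net}, and let $C$ range over the cost profiles that satisfy Assumption~\ref{as:cost}.
\begin{enumerate}[(i)]
\item For every $C$, we have $\pseq\le1+\Gamma$.
\item If Assumption~\ref{as:local} holds or the network is radial, then $\sup_C\pseq=1+\Gamma$.
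\item If Assumption~\ref{as:local} holds, then $\sup_C\psim=1+\gamma\ge1+\Gamma$.
\end{enumerate}
\end{theorem}

In particular, \eqref{eq:LB} remains valid when producers anticipate the dispatch, and $\gamma-\Gamma$ is the amount by which it overstates the worst case. The theorem also covers markets that \eqref{eq:LB} does not. Suppose that each of $N\ge3$ nodes has one producer of capacity $D$, and that no line reaches its limit on $\Q_+$. Assumption~\ref{as:local} fails, but $\Pi(q)$ is the ray through $\one$ and $r_j(q)=(N-2)D$. We recover the bound $1+1/(N-2)$ of \cite{JT}. On a congested radial network, Lemma~\ref{lem:zone} shows that the worst case is determined by the zones that congestion can create.

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Let $(x,p)$ be an equilibrium outcome and let $y$ be efficient. Since $p\in\Pi(q)$, we have $\sum_jp_{(j)}(y_j-x_j)\ge0$. Hence
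\begin{equation}\label{eq:T}
\sum_jC_j(x_j)\le\sum_jT_j,\qquad T_j:=C_j(x_j)+p_{(j)}(y_j-x_j).
\end{equation}
If $y_j\le x_j$, then \eqref{eq:low} and convexity give $T_j\le C_j(y_j)$. If $y_j>x_j$, then $x_j<X_j$. Also $x_j\le\min\{X_j,q_{(j)}\}$, so $x_j/r_j(q)\le\Gamma$. By \eqref{eq:up} and convexity,
\[
T_j\le C_j(x_j)+(1+\Gamma)\big(C_j(y_j)-C_j(x_j)\big)\le(1+\Gamma)C_j(y_j).
\]
Summing proves (i). In the simultaneous game the same argument gives $1+\gamma$.
\end{proof}

The matching lower bounds are proved in Appendix~\ref{app:lower}.

\subsection{Sharpening the Bound for Polynomial Costs}

The worst cases in Theorem~\ref{thm:main} have kinked costs. A smaller bound holds for polynomial costs, which include the linear and quadratic models of generation. For $\kappa>0$ and an integer $\nu\ge1$, let
\[
f_\nu(t):=t^\nu+\nu t^{\nu-1}(1-t)(1+\kappa t),\qquad
\Lambda_\nu(\kappa):=\max\Big\{1+\frac\kappa4,\ \max_{0\le t\le1}f_\nu(t)\Big\}.
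\]

\begin{theorem}[Polynomial Costs]\label{thm:poly}
Let Assumption~\ref{as:cost} hold, and let each $C_j$ agree on $\R_+$ with a polynomial of degree at most $\nu$ with nonnegative coefficients. In the simultaneous game, under Assumption~\ref{as:local}, put $\kappa=\gamma$. In the sequential game, under Assumption~\ref{as:net}, put $\kappa=\max_j\min\{X_j,q^{\max}_{(j)}\}/\underline r_j$. Then
\begin{equation}\label{eq:poly}
\poa\le\Lambda_\nu(\kappa)\le\max\Big\{1+\frac\kappa4,\ (1+\kappa)e^{-\kappa/(1+\kappa)}\Big\}\le1+\frac\kappa e .
\end{equation}
For every $\nu$ and $\kappa$, the constant $\Lambda_\nu(\kappa)$ is best possible, even on a single node. The second inequality becomes an equality as $\nu\to\infty$.
\end{theorem}

Under Assumption~\ref{as:local} we have $\kappa\le\gamma$ in both games. For linear costs the bound is $1+\kappa/4$. The proof shows that it is also $1+\kappa/4$ for every degree when $\kappa\le3/2$. The reduction to a worst case for one producer follows the method developed for selfish routing in \cite{Rough,CSS}.

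\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Return to \eqref{eq:T}, and write $C_j(z)=\sum_{m=1}^\nu c_mz^m$. If $y_j>x_j$, put $t=x_j/y_j$. Since $y_j\le\min\{X_j,q^{\max}_{(j)}\}$, the factor in \eqref{eq:up} is at most $1+\kappa t$. Therefore $T_j\le\sum_mc_my_j^mf_m(t)$, and $\poa\le\max_{m\le\nu}\max_tf_m(t)$.

The substitution $t=e^{-\xi/m}$ gives $\max_tf_m(t)=F(1/m)$, where
\[
F(u):=\sup_{\xi\ge0}\ e^{-\xi}\Big(1+\int_0^\xi\big(e^{uv}+\kappa e^{-uv}\big)\,dv\Big),\qquad0\le u\le1 .
\]
The function $F$ is a supremum of convex functions, so it is convex. Since $f_1(t)=1+\kappa t(1-t)$, we have $F(1)=1+\kappa/4$. Moreover,
\[
F(0)=\sup_{\xi\ge0}\big\{(1+\xi)e^{-\xi}+\kappa\xi e^{-\xi}\big\}=(1+\kappa)e^{-\kappa/(1+\kappa)}\le1+\kappa/e .
\]
Convexity on $[1/\nu,1]$ and on $[0,1]$ now gives \eqref{eq:poly}. The limit follows from $\liminf_{u\to0}F(u)\ge F(0)$. Note also that $F(0)$ is convex in $\kappa$ and is at most $1+\kappa/4$ at $\kappa=0$ and $\kappa=3/2$, hence in between.

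For tightness, take one node with $D=1$, so that the two games coincide. Producer $1$ has capacity $1$ and cost $z^m$, where $m\in\{1,\nu\}$. Each of $M$ further producers $k$ has capacity $(1+1/\kappa)/M$. Then $r_1=1/\kappa$ and $X_k/r_k=1/(M-1)$, so the index is $\kappa$ for large $M$. Fix $t\in(0,1)$ and set
\[
x_1=t,\qquad x_k=(1-t)/M,\qquad p=(1+\kappa t)mt^{m-1},\qquad\theta=p(X-x).
\]
Give producer $k$ the linear cost with slope $pr_k/(r_k+x_k)$. Against the other bids, the revenue of any producer $j$ as a function of its output $z>-r_j$ is
\begin{equation}\label{eq:rev}
p\,(r_j+x_j)\,\frac{z}{r_j+z}.
\end{equation}
This is concave, and its derivative $pr_j/(r_j+x_j)$ at $x_j$ equals the marginal cost. So $\theta$ is an equilibrium. Its cost tends to $f_m(t)$ as $M\to\infty$, whereas producer $1$ alone can serve the demand at cost $1$.
\end{proof}

\subsection{Bounding the Lerner Index}

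Rearranging \eqref{eq:up} gives a sequential counterpart of \cite[Cor.~1]{LB}.

\begin{corollary}
Let Assumptions~\ref{as:cost} and~\ref{as:net} hold. At an equilibrium of the sequential game, each $j\in\N_i$ with $p_i>0$ and $x_j<X_j$ satisfies
\[
\frac{p_i-\partial^+C_j(x_j)}{p_i}\le\frac{x_j}{x_j+r_j(q)}\le\frac{\Gamma}{1+\Gamma}.
\]
\end{corollary}

\section{A Loop Flow Paradox}\label{sec:loop}

Loop flows are known to create opportunities for strategic behavior \cite{CHH}, and Lin and Bitar \cite{LB} showed that strengthening a line can raise the equilibrium cost of the simultaneous game. Theorem~\ref{thm:main} lets us quantify a related effect in the sequential game.

\subsection{Isolation by a Single Line}

\begin{lemma}\label{lem:iso}
Suppose that a line is at its limit at $q\in\Q_+$. Let $h\in\R^n$ be its shift factors in the direction of the flow. If $h_i=\max_lh_l$, then $\rho_i(q)\le\sum_{l\ne i:\,h_l=h_i}s_l$.
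\end{lemma}

\begin{proof}
The point $q$ maximizes $h^\top q'$ over $q'\in\Q$. Hence $\pi=\one+t(h_i\one-h)\in\Pi(q)$ for all $t\ge0$. Take $a=\one$ in \eqref{eq:rho} and let $t\to\infty$.
\end{proof}

In a tree, the whole exporting side shares the largest shift factor. In a network with loops, the largest factor may belong to one node. That node then has no outside supply, however much capacity is idle elsewhere.

\subsection{A Three-node Network}

Consider the path $1$--$2$--$3$, with a demand of $4$ at node $3$. Line $1$--$2$ has capacity $5$ and line $2$--$3$ has capacity $2$. Nodes $1$ and $3$ each have two producers of capacity $Y>4$. Node $2$ has two producers of capacity $3+\eta$, where $\eta>0$. Line $1$--$2$ is never at its limit on $\Q_+$, so every zone contains node $1$ or node $3$. Lemma~\ref{lem:zone} and Theorem~\ref{thm:main} give
\[
\sup_C\pseq\le1+\frac4{Y-4}.
\]
For comparison, the bound \eqref{eq:LB} is at least $1+2/(1+\eta)$ for every $Y$.

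Now add a line $1$--$3$ of capacity $5$, all three reactances being equal. On $\Q_+$, the constraint $q_1+q_2\le2$ is relaxed to $q_1+2q_2\le6$. Then $q_2^{\max}=3$, so Assumption~\ref{as:local} holds. At $q=(0,3,1)$, Lemma~\ref{lem:iso} with $h=(1/3,2/3,0)$ gives $\rho_2(q)=0$. By Theorem~\ref{thm:main}(ii),
\[
\sup_C\pseq\ge1+\frac3\eta .
\]
For large $Y$ and small $\eta$, the new line thus takes the worst-case ratio from nearly one to an arbitrarily large value. It does so although it enlarges the set of feasible dispatches, and although node $3$ can serve the whole demand alone.

\section{Conclusion}\label{sec:conc}

Several questions remain open. \emph{First}, for networks with loops that satisfy Assumption~\ref{as:net} but not Assumption~\ref{as:local}, we have proved only the upper bound. \emph{Second}, it would be useful to know for which costs the sequential game has a pure equilibrium. \emph{Third}, the example of Appendix~\ref{app:mixed} uses kinked costs, so a bound for mixed equilibria may still hold for polynomial costs. \emph{Finally}, we have not treated firms that own capacity at several nodes.

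\appendices

\section{Proof of Proposition~\ref{prop:price}}\label{app:price}

Let $(x,p)$ and $(x',p')$ be clearing outcomes for bid profiles $\theta$ and $\theta'$ that differ only in the bid of $j\in\N_i$. Write
\[
w=X-x,\qquad w'=X-x',\qquad\delta=x_j'-x_j,\qquad\Delta=p_i-p_i' .
\]
The change in the revenue of $j$ is
\begin{equation}\label{eq:gain}
G:=p_i'x_j'-p_ix_j=p_i'\delta-\Delta x_j .
\end{equation}

\begin{lemma}\label{lem:dev}
The following statements hold.
\begin{enumerate}[(i)]
\item We have
\begin{equation}\label{eq:star}
\Delta\delta\ge\sum_{k\ne j:\,\theta_k>0}w_k\frac{(p_{(k)}-p'_{(k)})^2}{p'_{(k)}} .
\end{equation}
If $\theta_j'<\theta_j$, then $\delta$ and $\Delta$ are nonnegative and not both zero.
\item If $\theta_j>0$ and $\theta_j'$ is close enough to $\theta_j$, then $p'\in\Pi(q)$, and $p'_{(k)}w_k=0$ whenever $\theta_k=0$.
\item If $\theta_j>0$, $x_j\ge0$, and $r:=r_j(q)>0$, then every $\theta_j'<\theta_j$ close enough to $\theta_j$ gives $\delta>0$ and $G\ge p_i'\delta\,r/(r+x_j)$.
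\end{enumerate}
\end{lemma}

\begin{proof}
(i) From $p\in\Pi(q)$ and $p'\in\Pi(q')$ we get
\begin{equation}\label{eq:mono}
\sum_k(p'_{(k)}-p_{(k)})(x_k'-x_k)=(p'-p)^\top(q'-q)\le0 .
\end{equation}
The term $k=j$ is $-\Delta\delta$. If $k\ne j$ and $\theta_k>0$, then $x_k'-x_k=w_k(p'_{(k)}-p_{(k)})/p'_{(k)}$. If $k\ne j$ and $\theta_k=0$, the term equals $p'_{(k)}w_k+p_{(k)}w_k'\ge0$. This proves \eqref{eq:star}. If $\theta_j'<\theta_j$, then $p_i'w_j'<p_iw_j$, so one of $\delta,\Delta$ is positive. The other is nonnegative because $\Delta\delta\ge0$.

(ii) Let $J=\{k\mid\theta_k>0\}$, and let $W$ be the polytope $\{(X-z)_J\mid z\le X,\ Az\in\Q\}$. For each such $z$,
\[
\sum_{k\in J}p'_{(k)}(X_k-z_k)\le\sum_kp'_{(k)}(X_k-z_k)\le\sum_kp'_{(k)}w_k'=\sum_{k\in J}p'_{(k)}w_k' .
\]
Thus $w'_J$ lies in the face of $W$ on which the linear function with coefficients $(p'_{(k)})_{k\in J}$ is largest. As $\theta_j'\to\theta_j$, we have $w_J'\to w_J$. There are finitely many faces and they are closed, so eventually every face that contains $w_J'$ contains $w_J$. Both inequalities are then equalities for $z=x$. The first gives $p'_{(k)}w_k=0$ for $k\notin J$. The second gives $p'^\top q=p'^\top q'$, so $p'\in\Pi(q)$.

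(iii) We claim that $\Delta(r+x_j)\le p_i'\delta$. By (i) we may assume $\Delta>0$. By (ii), $a:=(p-p')/\Delta$ lies in $\spn\Pi(q)$, and $a_i=1$. If $\Theta_l=0$, then $p_ls_l=p_l's_l=0$, so $s_la_l=0$. If $\Theta_l>0$, then $p_l,p_l'>0$, and the producers at $l$ with zero bids have $w_k=0$. Hence \eqref{eq:star} reads
\[
p_i'\delta\ge\Delta\Big(s_i-w_j+\sum_{l\ne i:\,\Theta_l>0}s_la_l^2\,\frac{p_i'}{p_l'}\Big).
\]
Use $a$ and $\pi=(p'+\eta\one)/(p_i'+\eta)$ in \eqref{eq:rho}, and let $\eta\downarrow0$. This shows that the last sum is at least $\rho_i(q)$. Since $s_i-w_j+\rho_i(q)=r+x_j$, the claim follows. With (i) it gives $\delta>0$, and with \eqref{eq:gain} it gives the bound on $G$.
\end{proof}

Now let $(x,p)$ be an equilibrium outcome of the sequential game.

\emph{Part 1 (Upper Bound on the Price):} Let $x_j<X_j$. We may assume $p_i>0$, so that $\theta_j>0$. A slightly lower bid is not profitable, so Lemma~\ref{lem:dev}(iii) gives
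\[
\frac{C_j(x_j+\delta)-C_j(x_j)}{\delta}\ge p_i'\,\frac{r_j(q)}{r_j(q)+x_j}.
\]
As $\theta_j'\uparrow\theta_j$, we have $\delta\to0$ and $p_i'\to p_i$. This proves \eqref{eq:up}.

\emph{Part 2 (Lower Bound on the Price):} We may assume $x_j>0$. Suppose first that $p_i=0$, so that the profit is $-C_j(x_j)<0$. A bid $t>0$ that yields $x_j'\le0$ earns $p_i'X_j-t\ge-t$. Hence all small positive bids yield $x_j'>0$. No bid yields $x_j'=0$, since it would earn zero. By continuity, all positive bids yield $x_j'>0$. But the bid $t=C_j(X_j)$ then gives $p_i'\ge C_j(X_j)/X_j\ge C_j(x_j')/x_j'$ and a nonnegative profit. This is a contradiction, so $p_i>0$.

Suppose that $\partial^-C_j(x_j)>p_i$. Choose $z\in(0,x_j)$ such that $u\mapsto p_iu-C_j(u)$ is strictly decreasing on $[z,x_j]$, and let $\theta_j'=p_i(X_j-z)>\theta_j$. By Lemma~\ref{lem:dev}(i) with the two profiles exchanged, $p_i'\ge p_i$ and $x_j'\le x_j$, with at least one strict inequality. Also $x_j'=X_j-\theta_j'/p_i'\ge z$. The deviation is therefore strictly profitable, a contradiction. This proves \eqref{eq:low}.

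\emph{Part 3 (Simultaneous Game):} Assumption~\ref{as:local} and $q\ge0$ give $q<K$. Apply Parts 1 and 2 with $\Q$ replaced by $\{q\}$. The price cone becomes $\R^n_+$, and $a=e_i$ shows that the outside supply is zero. \qed

\section{Proof of the Lower Bounds in Theorem~\ref{thm:main}}\label{app:lower}

There are two cases. In the \emph{local case}, Assumption~\ref{as:local} holds, and we put $b=\min_{i,\,j\in\N_i}(K_i-X_j-q_i^{\max})$. In the \emph{radial case}, the network is a tree, and we put $b=\min_j\underline r_j$. In both, $b>0$.

Call $(x,p)$ \emph{regular} if $x$ is feasible, $x<X$, $p\in\Pi(Ax)$, and $p>0$. Such a pair is the unique clearing outcome for the positive bids $\theta_k=p_{(k)}w_k$. We first bound the revenue from raising or lowering one of these bids. We then choose kinked costs, in the spirit of the single-node example in \cite{JT}, that make the bids an equilibrium.

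\emph{Part 1 (Raising a Bid):}

\begin{lemma}\label{lem:raise}
Let $(x,p)$ be regular, let $j\in\N_i$, and put $\lambda_j:=p_ib/(b+x_j)$. Every bid $\theta_j'>\theta_j$ gives $G\le-\lambda_j\big(x_j-(x_j')^+\big)$.
\end{lemma}

\begin{proof}
If $x_j'<0$, then $G\le-p_ix_j\le-\lambda_jx_j$. So let $x_j'\ge0$. For a bid $t\in[\theta_j,\theta_j']$, let $(x(t),p(t))$ be the outcome. It is continuous in $t$. By Lemma~\ref{lem:dev}(i), $0\le x_j(t)\le x_j$ and $p_i(t)\ge p_i$. We claim that $r_j(q(t))\ge b$.

In the local case it suffices to show that $q_i(t)\le q_i$. For $l\ne i$, the supply $K_l-\Theta_l/p_l$ increases with $p_l$. So \eqref{eq:mono} gives $(p_i(t)-p_i)(q_i(t)-q_i)\le0$, which settles the case $p_i(t)>p_i$. If $p_i(t)=p_i$, the other outputs at node $i$ are unchanged, and again $q_i(t)\le q_i$.

In the radial case it suffices to show that $p(t)\ge p$, for then no rival's output falls and $q(t)\in\Q_+$. On a tree, the line flows are independent variables, each confined to an interval. By linear programming duality, a supporting price vector extends to the buses without producers in such a way that the flow $\phi$ on each line from $u$ to $v$ minimizes $(p_u-p_v)\phi$ over its interval. Extend $p$ and $p(t)$ in this way, and let $U=\{u\mid p_u(t)<p_u\}$. On a line leaving $U$, the coefficient $p_u-p_v$ strictly falls, so the outgoing flow does not fall. Hence the total supply in $U$ does not fall. However, $K_l-\Theta_l/p_l$ strictly falls at every node $l\in U$, because $p_l$ falls and $\Theta_l>0$ does not. So $U$ contains no node, and the claim holds.

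Let $\psi(t)=(p_i(t)-\lambda_j)x_j(t)$. For each $t\in(\theta_j,\theta_j']$, the claim and Lemma~\ref{lem:dev}(iii) give $\psi(t')\ge\psi(t)$ for all $t'<t$ close to $t$. The smallest $t\in[\theta_j,\theta_j']$ with $\psi(t)\ge\psi(\theta_j')$ must therefore be $\theta_j$. This is the required inequality.
\end{proof}

\emph{Part 2 (Lowering a Bid):} By Lemma~\ref{lem:dev}(i) and \eqref{eq:gain}, any lower bid at a regular pair gives
\begin{equation}\label{eq:crude}
\delta\ge0\qquad\text{and}\qquad G\le p_i\delta .
\end{equation}
For small changes we need a converse to Lemma~\ref{lem:dev}(iii).

\begin{lemma}\label{lem:lower}
Let $(x,p)$ be regular, with $p$ in the relative interior of $\Pi(q)$ and $p_i=1$. Let $j\in\N_i$, let $a\in\spn\Pi(q)$ with $a_i=1$, and put
\[
E:=s_i-w_j+\sum_{l\ne i}\frac{s_la_l^2}{p_l}\ \ge\ r_j(q)+x_j .
\]
For each $\beta>1-x_j/E$ there is $\theta^0\in(0,\theta_j)$ such that every $\theta_j'\in[\theta^0,\theta_j)$ gives $\delta>0$ and $G\le\beta\delta$.
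\end{lemma}

\begin{proof}
As $\theta_j'\uparrow\theta_j$, we have $p'\to p$. By Lemma~\ref{lem:dev}, eventually $\delta>0$ and $p'$ lies in the relative interior of $\Pi(q)$. The linear function $\pi\mapsto\pi^\top(q'-q)$ is nonnegative on $\Pi(q)$. It is nonpositive at $p'$, since $p'\in\Pi(q')$. It therefore vanishes on $\spn\Pi(q)$, and in particular at $a$. This says that
\[
\delta=\sum_{k\ne j}a_{(k)}(x_k-x_k')=\sum_{k\ne j}a_{(k)}w_k\frac{p_{(k)}-p'_{(k)}}{p'_{(k)}} .
\]
The Cauchy--Schwarz inequality and \eqref{eq:star} give $\delta^2\le E'\Delta\delta$, where $E':=\sum_{k\ne j}w_ka_{(k)}^2/p'_{(k)}$ tends to $E$. By \eqref{eq:gain}, $G\le(1-x_j/E')\delta$.
\end{proof}

\emph{Part 3 (Constructing the Costs):} Call $(x,j,k)$ \emph{admissible} if $x$ is feasible, $x<X$, $j\ne k$, and $x+\sigma(e_j-e_k)$ is feasible for all small $|\sigma|$. We show that in this situation
\begin{equation}\label{eq:key}
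\sup_C\pseq\ge\frac{b}{b+x_k}\Big(1+\frac{x_j}{r_j(Ax)}\Big).
\end{equation}
Let $q=Ax$ and $j\in\N_i$. Admissibility implies that $x_j,x_k>0$ and that $p_{(k)}=p_i$ for all $p\in\Pi(q)$. The relative interior of $\Pi(q)$ is dense in $\Pi(q)$. By \eqref{eq:rho}, we can therefore choose $p$ and $a$ as in Lemma~\ref{lem:lower} with $E$ arbitrarily close to $r_j(q)+x_j$.

Take $\beta\in(1-x_j/E,1)$. Let $\tau>0$ be the increase in the output of $j$ at the bid $\theta^0$. Choose $\sigma\in(0,\tau/2]$ such that $y=x+\sigma(e_j-e_k)$ is feasible. Let $\epsilon>0$ be smaller than $\beta$ and than all the numbers $\lambda_m$ of Lemma~\ref{lem:raise}. Define piecewise linear costs by their slopes:
\[
\begin{array}{llll}
\text{producer }j:&\epsilon\ \text{on }[0,x_j],&\beta\ \text{on }[x_j,x_j+\sigma],&2\ \text{beyond};\\
\text{producer }k:&\epsilon\ \text{on }[0,x_k-\sigma],&\lambda_k\ \text{on }[x_k-\sigma,x_k],&1\ \text{beyond};\\
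\text{any other }m:&\epsilon\ \text{on }[0,x_m],&p_{(m)}\ \text{beyond}.&
\end{array}
\]
These costs satisfy Assumption~\ref{as:cost}. By Lemma~\ref{lem:raise}, no producer gains by raising its bid. By \eqref{eq:crude}, no producer other than $j$ gains by lowering it. By Lemma~\ref{lem:lower}, $j$ does not gain from a bid in $[\theta^0,\theta_j)$. A bid below $\theta^0$ gives $\delta\ge\tau\ge2\sigma$ by Lemma~\ref{lem:dev}(i). It raises the cost of $j$ by at least $2(\delta-\sigma)\ge\delta\ge G$.

Thus $(x,p)$ is an equilibrium outcome. Its cost is at least $\lambda_k\sigma$, and the cost of $y$ is at most $\epsilon D+\beta\sigma$. Letting $\epsilon\to0$ gives $\sup_C\pseq\ge\lambda_k/\beta$. Letting $\beta\downarrow1-x_j/E$ and then $E\to r_j(q)+x_j$ proves \eqref{eq:key}.

\emph{Part 4 (Choosing the Dispatch):} Fix $j\in\N_i$ and $q\in\Q_+$ with $q_i>0$. To prove (ii), it suffices by \eqref{eq:key} to find admissible triples $(x,j,k)$ along which
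\[
x_k\to0,\qquad\liminf x_j\ge\min\{X_j,q_i\},\qquad r_j(Ax)\le r_j(q).
\]

In the local case, $q<K$ and node $i$ has a producer $k\ne j$. Since $K_i-X_k>q_i$, there is a feasible $\bar x$ with $A\bar x=q$, $\bar x_j=\min\{X_j,q_i\}$, and $\bar x_k=0$. Let $x^0$ divide the supply of each node in proportion to capacity. Then $x=(1-\eta)\bar x+\eta x^0$ has the required properties as $\eta\downarrow0$.

In the radial case, start from a feasible $\bar x$ with $A\bar x=q$ and $\bar x_j=\min\{X_j,q_i\}$. By Lemma~\ref{lem:zone} and $r_j>0$, the zone of $j$ contains another producer $k$. The producers of this zone other than $k$ have total spare capacity $r_k+\bar x_k>\bar x_k$. Transfer the output of $k$ to them continuously, within their capacities. Only flows inside the zone change. Stop when the output of $k$ reaches zero or a line of the zone reaches its limit.

If a line reaches its limit, the zone of $j$ shrinks, and we repeat the procedure in the new zone. Throughout, the output of $j$ does not fall, and by Lemma~\ref{lem:zone} its margin does not rise. After finitely many rounds we obtain a feasible $\bar x$ with $\bar x_k=0$ for some $k\ne j$ in the zone of $j$.

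Now let $x^0$ divide the total supply of each zone in proportion to capacity. Positive margins imply $x^0<X$. For small $\eta>0$, the profile $x=(1-\eta)\bar x+\eta x^0$ has the same zones and margins as $\bar x$, and $(x,j,k)$ is admissible. Letting $\eta\downarrow0$ completes the proof of (ii).

\emph{Part 5 (Simultaneous Game):} Let $j\in\N_i$ attain $\gamma$, and choose $q\in\Q_+$ with $q_i=q_i^{\max}$. Apply the local case with $\Q$ replaced by $\{q\}$, taking $p=\one$ and $a=e_i$. The resulting bids are best responses to each other and to $q$. Since $\one$ supports $q$ in the original network, $q$ is a best response of the ISO. The comparison profile $y$ has $Ay=q$, so it is feasible there as well. The cost ratios tend to $1+\gamma$, which proves (iii). \qed

\section{Example: Unbounded Loss at a Mixed Equilibrium}\label{app:mixed}

Take two nodes with demands $(2,0)$, joined by a line of capacity $1$. Producers $1,2$ are at node $1$ and producers $3,4$ are at node $2$. All capacities equal $3$, so Assumption~\ref{as:local} holds. In the sequential game, let producers $2,3,4$ bid $5/2$. When producer $1$ supplies $z\in[0.4,0.7]$, its price and its rivals' outputs are
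\[
P(z)=\frac{2.5}{2+z},\quad\Big(1-z,\frac12,\frac12\Big)\quad\text{if }z\le\frac12;\qquad
P(z)=\frac{7.5}{7+z},\quad\frac{2-z}3\,(1,1,1)\quad\text{if }z\ge\frac12 .
\]
Consider the slope of the chord of $zP(z)$ between $0.4$ and $z$. It tends to $5/2.4^2<0.87$ as $z\downarrow0.4$, and it exceeds $0.88$ at $z=0.7$. It therefore attains its maximum $\beta<2$ over $(0.4,0.7]$ at some $z^*>0.4$.

Give all producers marginal cost $\epsilon$ up to their outputs in $x=(0.4,0.6,0.5,0.5)$. Beyond these, producer $1$ has marginal cost $\beta$ up to $0.7$ and $2$ thereafter, and the others have marginal cost $6$. Let producer $1$ choose the bids that yield $0.4$ and $z^*$ with equal probability. Both outcomes are regular, and in both the rivals supply at most their outputs in $x$.

For small $\epsilon$, both bids of producer $1$ are optimal, by Lemma~\ref{lem:raise}, the definition of $\beta$, and \eqref{eq:crude} applied at $z=0.7$. By Lemma~\ref{lem:raise}, no rival gains by raising its bid. Suppose that a rival $k$ lowers its bid by $h>0$. Its revenue $p_{(k)}X_k-\theta_k$ rises by at most $h$ in either outcome. In the outcome $x$, we have $h=\Delta w_k+p'_{(k)}\delta$, with $w_k\le3$ and $p'_{(k)}\le25/24$. The other producer at its node has spare capacity at least $2$, so \eqref{eq:star} gives $\Delta\le p'_{(k)}\delta/2$. Hence $h\le3\delta$, and the expected cost of $k$ rises by at least $6\delta/2\ge h$.

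We thus have a mixed equilibrium. Its expected cost is at least $\beta(z^*-0.4)/2$, which does not depend on $\epsilon$. The efficient cost is at most $2\epsilon$.

\section{Example: Equilibrium with Negative Supply}\label{app:neg}

Take a triangle with equal reactances and a demand of $8$ at node $3$. Line $2$--$3$ has capacity $2$, which imposes $q_1+2q_2\le6$. The other lines have capacity $20$. The producers at nodes $1,2,3$ have capacities $(Y,8)$, $(Y,Y)$, and $(Y,11)$. Then $q^{\max}=(6,3,8)$. For large $Y$, Assumption~\ref{as:local} holds and $\gamma=3$.

In the simultaneous game, let $q=(8-2\eta,\,-1+\eta,\,1+\eta)$ for small $\eta>0$, and let $p=(1,0,2)$. Since $q_1+2q_2=6$, we have $p\in\Pi(q)$, so $q$ is optimal for the ISO. Use the bids $\theta_j=p_{(j)}(X_j-x_j)$ with the following outputs and costs, where $R_j:=K_{(j)}-X_j-q_{(j)}$.
\begin{itemize}
\item At node $1$, the outputs are $(\sqrt\eta,\ 8-2\eta-\sqrt\eta)$. The costs are linear with slopes $R_j/(R_j+x_j)$.
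\item At node $2$, both bids are zero and the costs are arbitrary.
\item At node $3$, the outputs are $(1+\eta,0)$. The first producer has marginal cost $\eta$ up to $1+\eta$ and $20/11$ thereafter. The second has marginal cost $2$.
\end{itemize}
The bids at nodes $1$ and $3$ are optimal by \eqref{eq:rev} with $R_j$ in place of $r_j$. The producers at node $2$ earn zero, and a positive bid would give a negative output at a positive price. So this is a Nash equilibrium, with negative supply at node $2$.

As $\eta\to0$ and $Y\to\infty$, the slopes at node $1$ tend to $0$ and $1$, and the equilibrium cost tends to $8$. It is feasible to assign $6$ units to the first producer at node $1$ and $2$ units to the first producer at node $3$. The cost of doing so tends to $20/11$. The ratio of the two costs tends to $4.4>1+\gamma$, so the condition $x\ge0$ in Definition~\ref{def:poa} cannot be dropped.

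\end{document}
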